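\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\X{{\mathcal X}}
\def\LL{{\bf L}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\qed{\hfill$\square$}

\begin{document}
\title{\bf Generic Regularity for a Nonlinear Wave Equation:\\
Arbitrary Wave Speeds and Families of Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conservative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$. Bressan and Chen proved that generic $\C^3$ data yield piecewise smooth solutions, provided that all critical points of $c$ are nondegenerate. We remove this hypothesis. For piecewise monotone $c$ we also show that \emph{every} member of a generic $m$-parameter family of $\C^{m+3}$ data yields a piecewise smooth solution, with a uniform bound on the number of singular curves. The generic sets are open, dense and prevalent. The exponent $m+3$ is optimal for every $m\ge0$ and every nonconstant $c$. The proofs use a Wronskian identity for the equations in characteristic coordinates.
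\end{abstract}

\section{Introduction}

We study the Cauchy problem for the variational wave equation
\begin{equation}\label{eq}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\qquad u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x).
\end{equation}
Our standing hypothesis is
\begin{itemize}
\item[\bf (A)] $c\in\C^\infty(\R)$, \ $\inf c>0$, \ and \ $\sup|c'/c|<\infty$.
\end{itemize}
For data in $H^1\times\LL^2$, a global conservative solution was constructed in \cite{BZ} and shown to be unique in \cite{BCZ}. Its gradient may blow up even when the data are smooth \cite{GHZ}. Bressan and Chen \cite{BC} described the generic situation under the additional hypothesis
\begin{equation}\label{morse}
c'(u)=0\quad\Longrightarrow\quad c''(u)\neq0 .
\end{equation}
They found an open dense set of data in $(\C^3\cap H^1)\times(\C^2\cap\LL^2)$ whose solutions are $\C^2$ on $[0,T]\times\R$ outside finitely many characteristics. They also approximated any path of data by one whose solutions are piecewise smooth, except possibly at finitely many values of the parameter.

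Here we show that their main theorem holds without (\ref{morse}). We also show that no parameter values need to be excluded, however many parameters there are. For this second result we assume that $c$ is piecewise monotone:
\begin{itemize}
\item[\bf (M)] For each $\bar u\in\R$ there is $\ve>0$ such that $c$ is monotone, not necessarily strictly, on $[\bar u-\ve,\bar u]$ and on $[\bar u,\bar u+\ve]$.
\end{itemize}
This is weaker than (\ref{morse}). It holds for every analytic $c$, and it allows $c$ to have flat critical points or to be constant on intervals.

Let $\Pi\doteq[0,1]^m$. Families of data $(u_0,u_1)(x,\lambda)$, $\lambda\in\Pi$, will be taken in the Banach space
$$\X^k_m\doteq\Big(\C^k(\R\times\Pi)\cap\LL^\infty(\Pi;H^1(\R))\Big)\times\Big(\C^{k-1}(\R\times\Pi)\cap\LL^\infty(\Pi;\LL^2(\R))\Big),$$
where $\C^k$ denotes the functions with bounded continuous derivatives up to order $k$. For $m=0$ there is no parameter. The spaces used in \cite{BC} are $\X^3_0$ and $\X^3_1$.

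A \emph{characteristic curve} is the graph of a $\C^1$ function $x=y(t)$ on a compact interval, possibly a point, with $\dot y=-c(u(t,y))$ (backward) or $\dot y=c(u(t,y))$ (forward). Following \cite{HSY}, a Borel set is \emph{prevalent} if some compactly supported probability measure gives full measure to all its translates. We can now state the main theorem.

{\bf Theorem 1.} {\it Assume {\bf (A)} and fix $T>0$.
\begin{itemize}
\item[(i)] Let $k\ge3$. There is an open, dense, prevalent set $\D\subset\X^k_0$ such that, for data in $\D$, the conservative solution of (\ref{eq}) is $\C^k$ on $[0,T]\times\R$ outside finitely many characteristic curves.
\item[(ii)] Assume also {\bf (M)}, and let $m\ge1$, $k\ge m+3$. There is an open, dense, prevalent set $\D\subset\X^k_m$ such that each family in $\D$ admits an integer $n$ with the following property. For every $\lambda\in\Pi$, the conservative solution $u(\cdot,\cdot,\lambda)$ is $\C^k$ on $[0,T]\times\R$ outside at most $n$ characteristic curves.
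\end{itemize}
In both cases the number of curves is locally bounded on $\D$.}

Part (ii) says that, among smooth data, the failure of piecewise regularity has infinite codimension. The condition $k\ge m+3$ is sharp. In the last section we prove that the theorem fails for $2\le k\le m+2$, unless $c$ is constant. In particular, $\C^3$ cannot be replaced by $\C^2$ in the theorem of Bressan and Chen.

Generic regularity goes back to Schaeffer's theorem on scalar conservation laws \cite{S}. For (\ref{eq}), the results of \cite{BC} were used to obtain asymptotic expansions at singular points \cite{BHY} and a Lipschitz metric \cite{BC2}. They were extended in \cite{CCS} to more general wave equations, under an analogue of (\ref{morse}). The same scheme has been applied to equations of Hunter--Saxton and Camassa--Holm type \cite{LZ,ACHS}, and to gas dynamics up to the first blow-up \cite{CHS}.

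We take from \cite{BZ,BC} the characteristic coordinates and the plan of applying transversality in these coordinates. Our unknowns are square roots of densities, a device used for other equations by Lenells \cite{Len} and Lee \cite{Lee}. Properties that fail only in infinite codimension are a classical theme of singularity theory \cite{T}.

The method of \cite{BC} is to list the degenerate configurations and avoid them. In a family with many parameters they cannot be avoided. We instead use transversality only to exclude zeros of high order along characteristics. The remaining singularities are counted without being classified, by means of the identity (\ref{wr}) and a bisection argument. This count is the main new step. Part (i) is simpler: by (\ref{det}), a single transversality condition for each characteristic family implies all the generic conditions of \cite{BC}.

The paper has five more sections. Section~2 sets up the equations. Section~3 treats perturbations of the initial velocity, and Section~4 contains the counting argument. Theorem~1 is proved in Section~5, and its optimality in Section~6.

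We do not know whether {\bf (M)} can be dropped in part (ii). The conjecture of \cite{BC} on dissipative solutions is not addressed here.

\section{The equations in characteristic coordinates}

Set $R\doteq u_t+cu_x$ and $S\doteq u_t-cu_x$, with initial values $R_0,S_0$. As in \cite{BC}, let $X$ and $-Y$ be the initial positions of the backward and forward characteristics through a point. The semilinear system of \cite{BZ} is written in terms of
$$w=2\arctan R,\qquad z=2\arctan S,\qquad p=\frac{1+R^2}{X_x},\qquad q=\frac{1+S^2}{-Y_x}.$$
We regard $w,z$ as real valued and replace these four unknowns by
$$(a,b)\doteq c^{-1/4}\sqrt{\frac p2}\,\Big(\cos\frac w2,\ \sin\frac w2\Big),\qquad
(\alpha,\beta)\doteq c^{-1/4}\sqrt{\frac q2}\,\Big(\cos\frac z2,\ \sin\frac z2\Big).$$
With $\kappa(u)\doteq c'(u)/\big(4c(u)^{3/2}\big)$, the equations of \cite[Section 2]{BC} become
\begin{equation}\label{sys}
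\left\{\begin{aligned}a_Y&=-\kappa\,\alpha^2b,\\ b_Y&=-\kappa\,\beta^2a,\end{aligned}\right.
\qquad\qquad
\left\{\begin{aligned}\alpha_X&=-\kappa\,a^2\beta,\\ \beta_X&=-\kappa\,b^2\alpha,\end{aligned}\right.
\end{equation}
\begin{equation}\label{forms}
du=\frac{ab\,dX+\alpha\beta\,dY}{\sqrt c},\qquad
dt=\frac{a^2dX+\alpha^2dY}{\sqrt c},\qquad
dx=\sqrt c\,\big(a^2dX-\alpha^2dY\big).
\end{equation}
At the point $(X,Y)=(s,-s)$ the boundary values are
\begin{equation}\label{bd}
t=0,\quad x=s,\quad u=u_0(s),\quad a=\alpha=\big(4c(u_0(s))\big)^{-1/4},\quad b=aR_0(s),\quad\beta=\alpha S_0(s).
\end{equation}
The reflection $x\mapsto-x$ exchanges $(X,a,b)$ with $(Y,\alpha,\beta)$, so we state most results for $a,b$ only. We write
$$\Lambda(X,Y)\doteq(t,x)(X,Y),\qquad\Delta_M\doteq\{X+Y\ge0,\ X\le M,\ Y\le M\}.$$
The next lemma restates results of \cite{BZ}, where (\ref{morse}) is not assumed. See also \cite[Remark 1 and Lemma 1]{BC}.

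{\bf Lemma 1.} {\it Assume {\bf (A)} and let $(u_0,u_1)\in\X^k_0$, $k\ge2$. Then (\ref{sys})--(\ref{bd}) has a unique solution on $\R^2$, and neither $(a,b)$ nor $(\alpha,\beta)$ takes the value $(0,0)$. The set of points $(t,x,u)(X,Y)$ is the graph of the conservative solution of (\ref{eq}).}

Integration along coordinate lines turns (\ref{sys})--(\ref{forms}) into a Volterra system with smooth nonlinearity. We use the following standard consequences.
\begin{itemize}
\item The functions $a,b,\alpha,\beta$ are $\C^{k-1}$, and hence $u,t,x$ are $\C^k$. On compact sets they depend continuously on the data in these norms. Their values on $\Delta_M$ depend only on the data on $[-M,M]$.
\item For a family in $\X^k_m$, the solution is $\C^{k-1}$ jointly in $(X,Y,\lambda)$, again with continuous dependence.
\item One can instead prescribe Goursat data of class $\C^r$: the values of $(u,t,x)$ at a point, of $(a,b)$ on the horizontal line through it, and of $(\alpha,\beta)$ on the vertical line. This problem has a unique local $\C^r$ solution. If the solution exists on a compact rectangle, so do those with nearby data, and they depend continuously on the data in $\C^r$.
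\end{itemize}

The advantage of (\ref{sys}) is the following cancellation.

{\bf Lemma 2.} {\it For a $\C^2$ solution, where $b\ne0$ the quotient $\rho\doteq a/b$ satisfies}
\begin{equation}\label{ric}
\rho_Y=-\kappa\alpha^2+\kappa\beta^2\rho^2,
\end{equation}
\begin{equation}\label{wr}
(b^2\rho_X)_Y=V\rho,\qquad V\doteq\frac{\kappa'(u)}{\sqrt c}\,b^2\big(a^2\beta^2-b^2\alpha^2\big).
\end{equation}

{\bf Proof.} The first identity is immediate. For the second, (\ref{sys}) gives
$$(b^2\rho_X)_Y=(ba_X-ab_X)_Y=a^2(\kappa\beta^2)_X-b^2(\kappa\alpha^2)_X .$$
Both $a^2(\beta^2)_X$ and $b^2(\alpha^2)_X$ equal $-2\kappa a^2b^2\alpha\beta$. The right hand side thus reduces to $\kappa'(u)u_X(a^2\beta^2-b^2\alpha^2)$, and $u_X=b^2\rho/\sqrt c$. \qed

{\bf Lemma 3.} {\it In the setting of Lemma 1, the following holds.
\begin{itemize}
\item[(i)] If $a\alpha\neq0$ at $P$, then $u=u(t,x)$ is $\C^k$ near $\Lambda(P)$, with $R=b/a$ and $S=\beta/\alpha$.
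\item[(ii)] If $a=0$ and $a_X\alpha\ne0$ at $P$, then $u$ is not $\C^1$ on any neighborhood of $\Lambda(P)$.
\item[(iii)] Let $X=\vp(Y)$ be a bounded $\C^1$ graph over a bounded interval. If $\vp$ is constant, or if $a=0$ along the graph, then $\Lambda$ maps the graph into a backward characteristic curve.
\end{itemize}}

{\bf Proof.} By (\ref{forms}), $\det D\Lambda=-2a^2\alpha^2$, and (i) follows from the inverse function theorem and the chain rule. In case (ii), $R=b/a$ is unbounded as $P$ is approached horizontally. In case (iii), along the graph one has $dt\ge0$ and $dx=-c(u)\,dt$. Hence $x$ is a function of $t$, with continuous derivative $-c(u)$. This function extends to the closure of its interval of definition. \qed

{\bf Lemma 4.} {\it Fix $T>0$ and a family in $\X^k_m$, $k\ge2$. There is an integer $M$ such that, for all nearby families and all $\lambda\in\Pi$,}
\begin{equation}\label{loc}
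\{X+Y\ge0,\ t\le T,\ a\alpha=0\}\subset\Delta_M .
\end{equation}

{\bf Proof.} Let $C_0\doteq\sup|c'/4c|$ and choose $0<\ve\le1$ with $4C_0\ve T<1$. The functions $R_0,S_0$ are Lipschitz in $(x,\lambda)$ and square integrable in $x$. They therefore tend to zero as $|x|\to\infty$, uniformly in $\lambda$. Choose $L$ so that $|R_0|,|S_0|\le\ve$ for $|x|\ge L$, for all nearby families.

Let $P=(X,Y)$ satisfy $X+Y\ge0$, $t(P)\le T$, and $\min\{X,Y\}\le-L$. Consider the triangle bounded by the coordinate lines through $P$ and by the initial line. Its base lies in $\{|x|\ge L\}$. Since $t$ is nondecreasing in both variables, $0\le t\le T$ on the triangle. As long as $a,\alpha>0$, along vertical and horizontal segments respectively we have
$$\frac{dR}{dt}=\frac{c'}{4c}(R^2-S^2),\qquad\frac{dS}{dt}=\frac{c'}{4c}(S^2-R^2).$$
The bounds $|R|,|S|\le2\ve$ thus improve to $|R|,|S|\le\ve+4C_0\ve^2T<2\ve$. Since $(a,b)$ and $(\alpha,\beta)$ do not vanish, continuation in $X+Y$ shows that $a,\alpha>0$ and $|R|,|S|\le2\ve$ on the whole triangle. Along vertical segments $du/dt=S$, so $c(u)\le C_1$ on the triangle, with a uniform constant. Integrating $dx=\mp c\,dt$ along the two sides through $P$ gives $X+Y\le2C_1T$.

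Now let $(X,Y)$ belong to the left side of (\ref{loc}). By the above, $X,Y>-L$. If $X\ge L$, we apply the last estimate at $(X,-L)$ and get $X\le L+2C_1T$. The same bound holds for $Y$. \qed

\section{Perturbations of the initial velocity}

In this section $u_0$ is kept fixed and $u_1$ is replaced by $u_1+\ve h$, with $h\in\C^\infty_c(\R)$. The symbol $\delta$ denotes the derivative with respect to $\ve$ at $\ve=0$.

{\bf Lemma 5.} {\it Let $(u_0,u_1)\in\X^k_0$, $k\ge2$, and let $P=(X_0,Y_0)$ with $X_0+Y_0\ge0$. Let $g$ be one of the functions $a,b$, and assume $g(P)=0$. Then the functionals
$$\ell_j(h)\doteq\delta\,\partial_X^jg(P),\qquad j=0,\dots,k-2,$$
are linearly independent. Moreover $|\ell_j(h)|\le C\|h\|_{\C^j(J)}$, where $J\doteq[-Y_0-1,X_0+1]$.}

{\bf Proof.} Write $\|h\|_j\doteq\|h\|_{\C^j(J)}$ for $j\ge0$, and $\|h\|_{-1}\doteq\|h\|_{\LL^1(J)}$.

{\bf 1.} On the initial line, $\delta u=\delta a=\delta\alpha=0$ and $\delta b=\delta\beta=ah$. On the triangle with vertex $P$, the quantity $D\doteq|\delta(u,a,b,\alpha,\beta)|$ therefore satisfies
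$$D(X,Y)\le C\Big(|h(X)|+|h(-Y)|+\int_{-X}^YD(X,s)\,ds+\int_{-Y}^XD(s,Y)\,ds\Big).$$
Set $H\doteq e^{K(X+Y)}\big(|h(X)|+|h(-Y)|+K\|h\|_{-1}\big)$. With $H$ in place of $D$, each of the two integrals is at most $2H/K$. Taking $K=8C$ and considering $\sup D/H$, we find $D\le2CH$. Inserting this bound in the linearized equations for $u_X,\alpha_X,\beta_X$ and integrating in $X$ gives
\begin{equation}\label{L1}
|\delta(u,\alpha,\beta)|(X,Y)\le C'\big(|h(-Y)|+\|h\|_{-1}\big).
\end{equation}

{\bf 2.} Let $U_j\doteq\partial_X^j(a,b)$, viewed as a column vector. Since $u_X,\alpha_X,\beta_X$ are smooth functions of $(u,\alpha,\beta,U_0)$, differentiation of (\ref{sys}) yields
\begin{equation}\label{Uj}
(U_j)_Y=AU_j+G_j(u,\alpha,\beta,U_0,\dots,U_{j-1}),\qquad
A\doteq-\kappa\begin{pmatrix}0&\alpha^2\\ \beta^2&0\end{pmatrix},
\end{equation}
with $G_j$ smooth and $G_0=0$. On the initial line, $U_j=\frac d{ds}\big[U_{j-1}(s,-s)\big]+(U_{j-1})_Y$. By induction,
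$$\delta U_j(X_0,-X_0)=h^{(j)}(X_0)\,\xi_0+O(\|h\|_{j-1}),\qquad\xi_0\doteq\big(0,\ a(X_0,-X_0)\big).$$
Let $\xi(Y)$ solve $\xi'=A(X_0,Y)\xi$ with $\xi(-X_0)=\xi_0$. We claim that, for $-X_0\le Y\le Y_0$,
\begin{equation}\label{tri}
\delta U_j(X_0,Y)=h^{(j)}(X_0)\,\xi(Y)+O(\|h\|_{j-1}).
\end{equation}
Indeed, the linearization of (\ref{Uj}) has the source term $(\delta A)U_j+\delta G_j$. Its $\LL^1$ norm in $Y$ is $O(\|h\|_{j-1})$, by (\ref{L1}) and by (\ref{tri}) for smaller indices.

{\bf 3.} The vectors $\xi$ and $U_0(X_0,\cdot)$ solve the same linear equation. They are independent at $Y=-X_0$, where $a>0$, hence also at $Y_0$. The $g$-component of $U_0(P)$ vanishes, so the $g$-component $\xi_g$ of $\xi(Y_0)$ does not.

Given $i\le k-2$, take $\chi\in\C_c^\infty$ with $\chi^{(i)}(0)=1$, and put $h_\sigma(x)\doteq\sigma^i\chi((x-X_0)/\sigma)$. As $\sigma\to0$, (\ref{tri}) gives $\ell_i(h_\sigma)\to\xi_g\ne0$, while $\ell_j(h_\sigma)\to0$ for $j<i$. Hence $\ell_i$ is not a linear combination of $\ell_0,\dots,\ell_{i-1}$. \qed

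We now fix a random perturbation, which depends neither on $\lambda$ nor on the data. Choose $h_1,h_2,\ldots\in\C^\infty_c(\R)$ whose span is dense in $\C^r(J)$ for every $r$ and every compact interval $J$. Monomials times cutoff functions will do. Normalize them so that $\|h_i\|_{\C^i}+\|h_i\|_{\LL^2}\le2^{-i}$. Let $\PP$ be the product of the uniform probability measures on $\Theta\doteq[-1,1]^{\mathbb N}$, and set
$$h^\theta\doteq\sum_{i\ge1}\theta_ih_i,\qquad\theta\in\Theta.$$
The map $\theta\mapsto(0,h^\theta)$ is continuous from the compact space $\Theta$ into every $\X^k_m$.

To a family in $\X^k_m$, $k\ge m+3$, we associate four $\C^1$ maps of $(X,Y,\lambda)$ with values in $\R^{m+2}$:
\begin{equation}\label{Phi}
\big(\partial_X^ja\big)_{j=0}^{m+1},\qquad\big(\partial_X^jb\big)_{j=0}^{m+1},\qquad
\big(\partial_Y^j\alpha\big)_{j=0}^{m+1},\qquad\big(\partial_Y^j\beta\big)_{j=0}^{m+1}.
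\end{equation}
A zero of one of these maps is \emph{nondegenerate} if the Jacobian matrix with respect to $(X,Y,\lambda)$ is invertible there.

{\bf Lemma 6.} {\it Let $(u_0,u_1)\in\X^k_m$, $k\ge m+3$. For $\PP$-almost every $\theta$, the maps (\ref{Phi}) of the family $(u_0,u_1+h^\theta)$ have only nondegenerate zeros in $\{X+Y\ge0\}\times\Pi$.}

{\bf Proof.} We follow the usual proof of parametric transversality. Extend the family to $\lambda$ in a neighborhood of $\Pi$, and let $\Phi(X,Y,\lambda,\theta)$ be one of the four maps. For $\nu\ge1$ write $\theta'=(\theta_1,\dots,\theta_\nu)$. Let $\Theta_\nu$ be the set of $\theta$ for which $\Phi$ has a degenerate zero in $\{X+Y\ge0\}\times\Pi$ at which $D_{\theta'}\Phi$ is onto. By Lemma~5 and the choice of the $h_i$, at any zero in this region $D_{\theta'}\Phi$ is onto for $\nu$ large. It thus suffices to prove that $\PP(\Theta_\nu)=0$.

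The set $\Theta_\nu$ is measurable, being the projection of a $\sigma$-compact set. Freeze $\theta_i$ for $i>\nu$. The zeros $(X,Y,\lambda,\theta')$ at which $D_{\theta'}\Phi$ is onto form a $\C^1$ manifold of dimension $\nu$. At a degenerate zero this manifold has a nonzero tangent vector whose $\theta'$-component vanishes. Hence $\theta'$ is a critical value of the projection of the manifold to $\R^\nu$. Since the dimensions are equal, Sard's theorem applies in class $\C^1$, and these values form a null set. Fubini's theorem concludes the proof. \qed

\section{Counting the singular curves}

A \emph{multiple zero} of a function $\rho(X,Y)$ is a point where $\rho=\rho_X=0$. The next lemma bounds the number of their abscissas. Its hypothesis (H2) will be supplied by (\ref{wr}).

{\bf Lemma 7.} {\it Given integers $d,N\ge1$ and $K>0$, there exist $\delta_0>0$ and $n_0$ with the following property. Let $Q=I\times J$ be a closed rectangle with sides of length at most $\delta_0$, and let $\rho\in\C^d(Q)$ satisfy:
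\begin{itemize}
\item[(H1)] $\gamma\le|\partial_X^d\rho|\le2\gamma$ on $Q$, for some $\gamma>0$.
\item[(H2)] For some continuous $\omega:Q\to[1,2]$, the function $\omega\rho_X$ is $\C^1$ in $Y$ and $|(\omega\rho_X)_Y|\le K|\rho|$.
\item[(H3)] There is $E:Q\to[\frac12,2]$ such that, for each $X\in I$, one can divide $J$ into at most $N$ closed intervals on each of which $(E\rho)(X,\cdot)$ is monotone.
\end{itemize}
Then the multiple zeros of $\rho$ lie on at most $n_0$ vertical lines.}

{\bf Proof.} Set $B\doteq2^{d+1}d$, and choose $\delta_0$ so that $\eta\doteq10K\delta_0^2$ satisfies $12\eta<2^{-d}$. Suppose that $F_0$ is a set of $2^\nu$ multiple zeros with distinct abscissas. We show that
\begin{equation}\label{nu}
\nu\le N-1+d^2(1+2\log_2B).
\end{equation}

{\bf 1.} We construct sets $F_0\supset F_1\supset\dots\supset F_\nu$ with $\#F_i\ge2^{\nu-i}$. Given $F_i$ with $i<\nu$, let $Q_i$ be the smallest closed rectangle containing it, possibly a horizontal segment. Let $L_i>0$ be its width, and put
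$$H_i\doteq\max_{Q_i}|\rho|,\qquad D_i\doteq\max_{Q_i}|\rho_X|.$$

CASE 1: $H_i\le10L_iD_i$. Cut $Q_i$ along its vertical midline, and let $F_{i+1}$ consist of the points of $F_i$ in the closed half that contains more of them. The width is then at least halved.

CASE 2: $H_i>10L_iD_i$. Then $\rho$ oscillates by less than $H_i/10$ on each horizontal section of $Q_i$. Let $\widehat Y$ be a level at which the maximum $H_i$ is attained. We have
\begin{equation}\label{levels}
|\rho|\ge\tfrac9{10}H_i\ \hbox{ on the section at }\widehat Y,\qquad
|\rho|\le\tfrac1{10}H_i\ \hbox{ on each section meeting }F_i.
\end{equation}
So $\widehat Y$ lies strictly between two consecutive ordinates $Y_i^-<Y_i^+$ of points of $F_i$. Let $F_{i+1}$ be the larger of the sets $F_i\cap\{Y\le Y_i^-\}$ and $F_i\cap\{Y\ge Y_i^+\}$.

Fix a point $(X_*,Y_*)\in F_\nu$. It belongs to every $Q_i$.

{\bf 2.} Case 2 occurs at most $N-1$ times. Indeed, by (\ref{levels}), $|E\rho|(X_*,\cdot)$ is at least $\frac9{20}H_i$ at $\widehat Y$ and at most $\frac15H_i$ at $Y_i^\pm$. Hence the open interval $]Y_i^-,Y_i^+[$ contains one of the division points given by (H3) for $X=X_*$. By construction these open intervals are pairwise disjoint.

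{\bf 3.} Let $f\doteq\rho(\cdot,Y_*)$. By (H1) and Taylor's formula,
$$f'(X_*+s)=\sum_{j=0}^{d-2}f_js^j+\zeta(s)f_{d-1}s^{d-1},\qquad f_{d-1}\doteq\frac\gamma{(d-1)!},\quad1\le|\zeta|\le2.$$
Call $L>0$ \emph{exceptional} if two of the numbers $|f_j|L^j$, $0\le j\le d-1$, are nonzero and have ratio in $[B^{-1},B]$. The exceptional values form at most $d^2$ intervals, and the endpoints of each have ratio at most $B^2$.

Suppose $L$ is not exceptional, and let $\mu\doteq\max_j|f_j|L^j>0$. For $|s|\le L$, the terms other than the one attaining $\mu$ contribute at most $2d\mu/B=2^{-d}\mu$. Therefore, for $X_*+s\in I$,
\begin{equation}\label{dom}
|f'(X_*+s)|\le3\mu\ \hbox{ if }|s|\le L,\qquad\quad|f'(X_*+s)|\ge2^{-d}\mu\ \hbox{ if }L/2\le|s|\le L.
\end{equation}

{\bf 4.} We claim that $L_i$ is exceptional whenever Case 1 occurs. By (H2), for $(X,Y)\in Q_i$,
\begin{equation}\label{cmp}
\big|\omega(X,Y)\rho_X(X,Y)-\omega(X,Y_*)f'(X)\big|\le K\delta_0H_i\le\eta D_i .
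\end{equation}
If $L=L_i$ were not exceptional, (\ref{dom}) and (\ref{cmp}) would give $D_i\le6\mu+\eta D_i$, and so $D_i\le12\mu$. Both vertical sides of $Q_i$ meet $F_i$, so there is a point $(X,Y)\in F_i$ with $L_i/2\le|X-X_*|\le L_i$. At this point $\rho_X=0$, whence
$$2^{-d}\mu\le|f'(X)|\le\eta D_i\le12\eta\mu .$$
This contradicts the choice of $\eta$.

The widths never increase, and Case 1 at least halves them. Each exceptional interval therefore accounts for at most $1+2\log_2B$ occurrences of Case 1. Together with step {\bf 2}, this proves (\ref{nu}). \qed

We say that a function of one variable has \emph{order $\le r$} at a point if one of its derivatives of order $0,1,\dots,r$ is nonzero there.

{\bf Lemma 8.} {\it Consider a solution as in Lemma 1, of class $\C^r$ with $r\ge2$. Let $P_0=(X_0,Y_0)$ be a point where $a(\cdot,Y_0)$ has a zero of order $d\le r$. Assume one of the following:
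\begin{itemize}
\item[(1)] $d=1$.
\item[(2)] $c'(u(P_0))\ne0$.
\item[(3)] {\bf (M)} holds, and $\alpha(X_0,\cdot)$, $\beta(X_0,\cdot)$ have order $\le r$ at $Y_0$.
\end{itemize}
Then there are a compact neighborhood $Q$ of $P_0$ and an integer $n$ such that, for every solution close enough to the given one in $\C^r(Q)$, the set $\Lambda(Q\cap\{a=0\})$ is covered by $n$ backward characteristic curves.}

{\bf Proof. 1.} Since $b(P_0)\neq0$, the function $\rho=a/b$ is defined near $P_0$, and $\rho(\cdot,Y_0)$ has a zero of order $d$. On a small rectangle $Q=I\times J$ centered at $P_0$, (H1) holds. By (\ref{wr}), so does (H2), with $\omega=b^2/\min_Qb^2$ and with a constant $K$ that can be kept fixed as $Q$ shrinks. By (\ref{ric}),
$$(E\rho)_Y=-\kappa\alpha^2E,\qquad E(X,Y)\doteq\exp\Big(-\int_{Y_0}^Y(\kappa\beta^2\rho)(X,s)\,ds\Big),$$
and $\frac12<E<2$ if $Q$ is small. In case (2), (H3) follows with $N=1$.

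In case (3), let $\ve$ correspond to $\bar u\doteq u(P_0)$ in {\bf (M)}. Shrink $Q$ so that $|u-\bar u|<\ve$, and so that each of $\alpha,\beta$ has a $Y$-derivative of order at most $r$ with no zeros in $Q$. By Rolle's theorem, $u_Y=\alpha\beta/\sqrt c$ has at most $2r$ zeros on each vertical section. The section thus splits into at most $2r+1$ intervals where $u$ is monotone, and into at most $4r+2$ intervals where $u-\bar u$ does not change sign. On these intervals $\kappa(u)$ does not change sign. Hence (H3) holds with $N=4r+2$.

In cases (2) and (3) we take the sides of $Q$ shorter than $\delta_0$. In all cases we finally shorten $J$, so that $\rho\ne0$ on the two vertical sides of $Q$. All these choices can be made with strict inequalities. They then remain valid, with the same constants and the same $\bar u$, for solutions that are close in $\C^r(Q)$. Fix any such solution.

{\bf 2.} By Lemma~7, the multiple zeros of $\rho$ lie on at most $n_0$ vertical sections $\sigma_i$ of $Q$. In case (1) there are none, and we set $n_0=0$, $N=1$. By (H3), the zeros of $\rho$ on each $\sigma_i$ form at most $N$ closed intervals, possibly points. The ordinates of their endpoints and the endpoints of $J$ will be called \emph{special levels}. There are at most $2Nn_0+2$ of them.

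Let $J'$ be an open interval between consecutive special levels. Over $J'$, on each $\sigma_i$ the function $\rho$ vanishes either identically or nowhere. Let $Z$ be the set of zeros of $\rho$ in $I\times J'$ that lie on none of the $\sigma_i$.

{\bf 3.} We claim that $Z$ is closed in $I\times J'$. Otherwise $Z$ accumulates at a point $(X_1,Y_1)\in I\times J'$ of some $\sigma_i$, and $\rho(X_1,\cdot)\equiv0$ on $J'$. By (H1), $\rho(\cdot,Y_1)$ has a zero of some order $j\in\{1,\dots,d\}$ at $X_1$, with leading Taylor coefficient $\gamma_1\ne0$. Let $H(s,Y)$ be the maximum of $|\rho|$ on the rectangle with opposite corners $(X_1,Y_1)$ and $(X_1+s,Y)$. We integrate (H2) from $Y_1$ to $Y$, divide by $\omega$, and integrate from $X_1$ to $X_1+s$. As $(s,Y)\to(0,Y_1)$, this gives
$$\rho(X_1+s,Y)=(\gamma_1+o(1))s^j+O\big(|s|\,|Y-Y_1|\big)\,H(s,Y).$$
Taking the maximum over the rectangle, we get $H(s,Y)=O(|s|^j)$. Hence $\rho(X_1+s,Y)=(\gamma_1+o(1))s^j$. All zeros near $(X_1,Y_1)$ therefore lie on $\sigma_i$, a contradiction.

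{\bf 4.} The set $Z$ avoids the vertical sides of $Q$, and $\rho_X\ne0$ on $Z$. By step {\bf 3}, the projection $Z\to J'$ is a proper local diffeomorphism. So $Z$ is a disjoint union of $\C^1$ graphs $X=\vp(Y)$ over $J'$. By (H1), each horizontal section contains at most $d$ zeros. There are thus at most $d$ graphs over each $J'$, and at most $d$ zeros on each special level. By Lemma~3(iii), we can take $n=n_0+2d(2Nn_0+2)$. \qed

\section{Proof of Theorem 1}

We treat both parts together, with $m\ge0$ and $k\ge m+3$.

{\bf 1.} For an integer $M\ge1$, let $\OO_M$ be the interior of the set of families in $\X^k_m$ that satisfy (\ref{loc}) for all $\lambda$. By Lemma~4, the sets $\OO_M$ cover $\X^k_m$. Let $\G_M$ be the set of families whose maps (\ref{Phi}) have only nondegenerate zeros in $\Delta_M\times\Pi$. On this compact set the maps depend continuously on the family in $\C^1$, so $\G_M$ is open. Define
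$$\D\doteq\bigcup_{M\ge1}\big(\OO_M\cap\G_M\big).$$
This set is open and contains $\bigcap_M\G_M$. By Lemma~6, for every $(u_0,u_1)\in\X^k_m$,
\begin{equation}\label{ae}
(u_0,u_1+h^\theta)\in\D\qquad\hbox{for $\PP$-almost every }\theta .
\end{equation}
Hence $\D$ is prevalent. It is dense, because every neighborhood of $\theta=0$ has positive measure.

{\bf 2.} Fix a family in $\OO_M\cap\G_M$ and a point $(P_0,\lambda_0)\in\Delta_M\times\Pi$. If the first map in (\ref{Phi}) vanishes there, its derivative with respect to $X$ is $(0,\dots,0,\partial_X^{m+2}a)$, and this vector is nonzero. In any case, then, $a$ has order $\le m+2$ as a function of $X$. Likewise $\alpha$ and $\beta$ have order $\le m+2$ as functions of $Y$.

Suppose that $a(P_0,\lambda_0)=0$. If {\bf (M)} holds, case (3) of Lemma~8 applies with $r=m+2$.

If $m=0$, we do not need {\bf (M)}. Either $a_X\ne0$ and case (1) applies, or $a=a_X=0$ and
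\begin{equation}\label{det}
0\ne\det\begin{pmatrix}a_X&a_Y\\ a_{XX}&a_{XY}\end{pmatrix}=-a_Ya_{XX}=\kappa(u)\,\alpha^2\,b\,a_{XX}.
\end{equation}
Then $c'(u)\neq0$, and case (2) applies.

{\bf 3.} Each point of $\Delta_M\times\Pi$ therefore has a neighborhood $Q\times\Pi'$ with the following property. The set $\Lambda(Q\cap\{a=0\})$ is covered by a bounded number of backward characteristic curves, uniformly for $\lambda\in\Pi'$ and for all nearby families. At points where $a\ne0$ this is trivial. By compactness, the same is true of $\Lambda(\Delta_M\cap\{a=0\})$, uniformly for $\lambda\in\Pi$. By symmetry, $\Lambda(\Delta_M\cap\{\alpha=0\})$ is covered by a bounded number of forward characteristic curves.

{\bf 4.} Let $(t,x)\in[0,T]\times\R$ lie on none of these curves. By Lemma~1, $(t,x)=\Lambda(P)$ for some $P=(X,Y)$. Here $X+Y\ge0$, since $t<0$ below the initial line. By (\ref{loc}) and step {\bf 3}, $a\alpha\ne0$ at $P$. By Lemma~3(i), $u$ is $\C^k$ near $(t,x)$. \qed

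{\bf Remark 1.} In the variables of \cite{BC}, (\ref{det}) says that $w=\pi$ and $w_X=0$ imply $c'(u)\ne0$, $z\ne\pi$ and $w_{XX}\neq0$. Together with the symmetric statement, these are the generic conditions of \cite[Lemma 5]{BC}. Dropping (\ref{morse}) thus creates no new type of generic singularity.

{\bf Remark 2.} The null set in Lemma~6 does not depend on $T$. A single small function $h^\theta$, added to the initial velocity, makes all members of the family piecewise regular on all bounded time intervals.

{\bf Remark 3.} Under {\bf (M)}, the families whose members are all $\C^k$ outside a bounded number of characteristic curves are dense in $\X^k_m$ for every $k\ge2$. Indeed, a family in $\OO_M$ can be approximated by one that is $\C^\infty$ on $[-M-1,M+1]\times\Pi$. The solution on $\Delta_M$ is unchanged if the data are cut off outside $[-M,M]$, so Lemma~6 and steps {\bf 2}--{\bf 4} apply. For $m=1$, $k=3$, this gives piecewise regularity with no exceptional parameter values in the space of \cite[Theorem 2]{BC}.

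\section{Optimality of the smoothness assumption}

By Remark~3, density survives for $k\le m+2$. We now show that one no longer obtains an open dense set.

{\bf Theorem 2.} {\it Let $c$ be nonconstant and satisfy {\bf (A)}. Let $T>0$, $m\ge0$ and $2\le k\le m+2$. Then there are a nonempty open set $\OO\subset\X^k_m$ and a dense subset of $\OO$ whose elements have the following property. For some $\lambda\in\Pi$, no finite union of characteristic curves contains all points of $[0,T]\times\R$ near which $u(\cdot,\cdot,\lambda)$ fails to be $\C^1$.}

{\bf Proof. 1.} We first explain how to pass from a solution of (\ref{sys})--(\ref{forms}) to initial data, using the relabeling of \cite[Remark 3]{BC}. Consider a $\C^r$ solution, $r\ge1$, near a closed rectangle. Suppose that $t=0$ and $a,\alpha>0$ along an arc $\Sigma$ joining its upper left and lower right corners. Then $\Sigma$ is a decreasing graph of class $\C^{r+1}$, along which
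$$dx=2\sqrt c\,a^2dX=-2\sqrt c\,\alpha^2dY,\qquad\frac{du}{dx}=\frac1{2c}\Big(\frac ba-\frac\beta\alpha\Big).$$
The formulas $u_0=u$ and $u_1=\frac12(b/a+\beta/\alpha)$ define data of class $\C^{r+1}\times\C^r$ on the interval $x(\Sigma)$.

Let $\widetilde X(X)$ be the value of $x$ at the point of $\Sigma$ with abscissa $X$, and let $-\widetilde Y(Y)$ be its value at the point with ordinate $Y$. Divide $(a,b)$ by $(\widetilde X')^{1/2}$ and $(\alpha,\beta)$ by $(\widetilde Y')^{1/2}$. In the variables $(\widetilde X,\widetilde Y)$, the resulting functions satisfy (\ref{sys})--(\ref{bd}). By uniqueness they agree with the solution of Lemma~1, for any extension of the data. This relabeling preserves coordinate lines and the orders of zeros along them.

{\bf 2.} Choose $u_*$ with $c'(u_*)\ne0$. Near the origin, solve the Goursat problem with $u(0,0)=u_*$ and
$$a(X,0)=(-X)^k,\qquad b(X,0)=\hbox{sign}\,c'(u_*),\qquad\alpha(0,Y)=1,\qquad\beta(0,Y)=0.$$
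On a small square centered at the origin, $\alpha>0$ and $a_Y<0$. Hence $a>0$ on its quadrant $\{X\le0,\ Y\le0\}$, except at the origin. Fix the additive constant in $t$ so that $t(0,0)\in\,]0,T[$ is small. The level set $\{t=0\}$ then crosses the quadrant from one axis to the other. It continues slightly beyond both axes, with $a,\alpha>0$.

By step {\bf 1} we obtain data $(\hat u_0,\hat u_1)\in\C_c^\infty\times\C_c^\infty$ and a point $P_*$ where $0<t<T$, $\alpha\ne0$, $a_Y\ne0$, and $a$ has a zero of order exactly $k$ in $X$.

{\bf 3.} Let $\Psi\doteq(a,\partial_Xa,\dots,\partial_X^{k-1}a)$. At $P_*$ we have $\Psi=0$, and the vectors $\Psi_X=(0,\dots,0,\partial_X^ka)$ and $\Psi_Y=(a_Y,\dots)$ are independent. Since the data are smooth, Lemma~5 applies to derivatives of every order. It provides $g_1,\dots,g_{k-2}\in\C^\infty_c$ whose variations $\delta\Psi(P_*)$ complete these two vectors to a basis of $\R^k$. As $k-2\le m$, we can form the family
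$$\Big(\hat u_0,\ \hat u_1+\sum_{i=1}^{k-2}\big(\lambda_i-\tfrac12\big)g_i\Big)\in\X^k_m .$$
Freeze $\lambda_i=\frac12$ for $i>k-2$. As a function of the remaining $k$ variables, $\Psi$ has a nondegenerate zero at $(P_*,\frac12,\dots,\frac12)$. It has degree $\pm1$ on a small closed ball around this point, on which $0<t<T$ and $\alpha\neq0$.

On this ball $\Psi$ depends continuously on the family, in the uniform norm. By the stability of the Brouwer degree, our family has a neighborhood $\OO$ in $\X^k_m$ each element of which admits a point $(P_0,\lambda_0)$ with
\begin{equation}\label{flat}
a=\partial_Xa=\dots=\partial_X^{k-1}a=0,\qquad\alpha\ne0,\qquad0<t<T.
\end{equation}

{\bf 4.} Fix a family in $\OO$ and a point as in (\ref{flat}), with $P_0=(X_0,Y_0)$. Choose $M$ so that $P_0$ is interior to $\Delta_M$. Consider the Goursat data of the solution with $\lambda=\lambda_0$ on the two lines through $P_0$. We change only $a(X_0+s,Y_0)$, replacing it by
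$$\big(1-\chi(s/\ve)\big)\,a(X_0+s,Y_0)+\chi(s/\ve)\,e^{-1/s^2}\sin(1/s).$$
Here $\chi\in\C^\infty_c$ equals $1$ near $0$. By (\ref{flat}), the change tends to zero in $\C^{k-1}$ as $\ve\to0$. For small $\ve$ the new solution thus exists on $[-M-2,M+2]^2$. It converges to the old one in $\C^{k-1}$, and $u,t,x$ converge in $\C^k$.

For $|X|\le M+1$, the new curve $\{t=0\}$ converges in $\C^k$ to the line $X+Y=0$. Step {\bf 1} gives data on $[-M-\frac12,M+\frac12]$ that converge to $(u_0,u_1)(\cdot,\lambda_0)$ in $\C^k\times\C^{k-1}$. The relabeling converges to the identity. Multiply the difference between the new and the old data by a fixed cutoff function, supported in this interval and equal to $1$ on $[-M,M]$. Add the result to every member of the family.

We obtain a family that is arbitrarily close to the given one in $\X_m^k$. For $\lambda=\lambda_0$ its solution has a point, again called $(X_0,Y_0)$, where $\alpha\ne0$ and $0<t<T$, and at which simple zeros of $a(\cdot,Y_0)$ accumulate.

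{\bf 5.} Suppose that the singular points of this solution in $[0,T]\times\R$ are covered by $n$ characteristic curves. By the implicit function theorem, for $Y$ in an interval around $Y_0$ the function $a(\cdot,Y)$ has simple zeros $\vp_0(Y)<\dots<\vp_n(Y)$, of class $\C^1$, at which $\alpha\ne0$ and $0<t<T$. By Lemma~3(ii), all the points $z_i(Y)\doteq\Lambda(\vp_i(Y),Y)$ are singular.

A forward and a backward characteristic curve have at most one point in common. Each map $z_i$ is injective because $\alpha\neq0$, and it runs along a backward characteristic. We can therefore choose $Y$ so that none of the points $z_0(Y),\dots,z_n(Y)$ lies on a forward curve of the cover.

These $n+1$ points are distinct, since $t_X=a^2/\sqrt c$ and the zeros are simple. They all lie on one forward characteristic, the image of a horizontal segment. Each backward curve of the cover thus contains at most one of them. This contradicts the assumption that $n$ curves suffice. \qed

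\end{document}
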